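\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Cin}{\mathbf{C}_\mathrm{in}}
\newcommand{\Cout}{\mathbf{C}_\mathrm{out}}
\newcommand{\ci}{C_\mathrm{in}}
\newcommand{\co}{C_\mathrm{out}}
\newcommand{\tci}{\tilde{C}_\mathrm{in}}
\newcommand{\tco}{\tilde{C}_\mathrm{out}}

\begin{document}

\title{Can a Single Shift Turn Average Error\\ into Maximal Error?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cooperation facilitator is a node that helps the encoders of a multiple
access channel to coordinate. Noorzad, Effros, and Langberg proved that if
the facilitator can learn both messages and can reply at positive rates,
then the maximal- and average-error capacity regions coincide. This paper
gives a short proof of that theorem. An average-error code is used several
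times, and the facilitator adds one shift to the messages of all the blocks.
A good shift exists by averaging, and the decoder removes it by subtracting
a reference block. The only other ingredients are the union bound and the
weak converse for a point-to-point channel. The argument also shows that it
is enough for the facilitator to reply to one encoder.
\end{abstract}

\section{Introduction} \label{sec:intro}

A point-to-point code with small average error becomes a code with small
maximal error once the worse half of its messages is discarded. For a
multiple access channel (MAC) this fails, because the message pairs that
remain must form a product set. Indeed, Dueck \cite{Dueck} exhibits a MAC
whose capacity regions under the two criteria differ.

In \cite{NEL}, Noorzad, Effros, and Langberg show that very little
cooperation closes the gap. Their encoders exchange information with a
cooperation facilitator (CF) \cite{NELH} before using the channel. Their
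main result \cite[Theorem~3]{NEL} is that the two regions are equal whenever
the CF has access to both messages and its output links have positive
capacities.\footnote{All numbering and comparisons refer to the arXiv
version of \cite{NEL}.}

Their proof, the only earlier one we know of, has two stages. The first
builds on the treatment of the broadcast channel by Willems \cite{Willems}.
It divides each message set into small groups so that every product of two
groups contains a reliable pair; the groups are found by analyzing random
row and column permutations of a $(0,1)$-matrix. This stage overspends
slightly on the output links. The second stage removes the excess, by showing
that weighted sum-capacities are concave, hence continuous, in the link
capacities, and that they determine the capacity region.

The proof given here needs neither stage. View the message pairs of an
average-error code as elements of a finite abelian group. To convey $t$ pairs
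$w^{(1)},\dots,w^{(t)}$, use the code $t+1$ times to send
\begin{equation} \label{eq:idea}
  s,\quad w^{(1)}+s,\quad \dots,\quad w^{(t)}+s .
\end{equation}
If $s$ is uniform, so is each of these terms. Hence, whatever the messages,
some $s$ makes the total error at most $t+1$ times the average error of the
code. The CF finds this $s$ and announces it. Since one shift serves $t$
blocks, its cost per block vanishes as $t$ grows.

The ingredients have precedents. Randomizing a code and describing the key in
a prefix goes back to Ahlswede \cite{Ahlswede}. For the MAC, Cai \cite{Cai}
shows that randomized encoders attain the average-error region under maximal
error, and Pereg, Deppe, and Boche \cite[Appendix]{PDB} prove an analogue for
entangled encoders. In \cite{Ahlswede,PDB}, the key is shortened by sampling
polynomially many keys and applying a concentration inequality. We leave the
key long and reuse it. This device is known in wiretap coding as seed
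recycling \cite{BTV}, \cite[Section~3.3]{BCDFW}, and decoding relative to a
reference is the familiar principle of differential modulation. Finally, for
Dueck's channel, Langberg and Effros \cite{SingleBit} let a CF choose the
better of two versions of a codeword; see \cite{NLE} for further results on
cooperation with a constant number of bits. Our contribution is the
observation that one reused shift, selected by the CF, proves the whole
theorem.

Section \ref{sec:model} fixes the model, and Section \ref{sec:results} states
the results. The complete proof of the main theorem occupies Subsections
\ref{subsec:shift} and \ref{subsec:main}. The remaining two subsections
treat extensions on which that proof does not depend.

\section{Model} \label{sec:model}

We work in the model of \cite{NEL}. The MAC
$(\mathcal{X}_1\times\mathcal{X}_2,p(y|x_1,x_2),\mathcal{Y})$ is memoryless
and has no feedback. Its alphabets may be finite, countable, or continuous.
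For $i\in\{1,2\}$, a noiseless link of capacity $\ci^i$ leads from encoder
$i$ to the CF, and one of capacity $\co^i$ leads back. We write
$\Cin=(\ci^1,\ci^2)$ and $\Cout=(\co^1,\co^2)$. Logarithms are binary.

In an $(n,M_1,M_2,J)$-code, encoder $i$ holds a message $m_i$ from a set of
size $M_i$, which we label as the cyclic group $\mathbb{Z}_{M_i}$.
Cooperation lasts $J$ rounds. In round $j$, encoder $i$ sends the CF a symbol
of an alphabet $\mathcal{U}_{ij}$, determined by $m_i$ and the earlier
replies it has received. The CF answers with a symbol of $\mathcal{V}_{ij}$,
determined by everything it has received so far. The alphabets obey
\begin{equation*}
  \sum_{j=1}^J\log|\mathcal{U}_{ij}|\leq n\ci^i,\qquad
  \sum_{j=1}^J\log|\mathcal{V}_{ij}|\leq n\co^i .
\end{equation*}
The sequence of replies to encoder $i$ is thus a function $v_i(m)$ of the
pair $m=(m_1,m_2)$, with values in $\mathcal{V}_i=\prod_j\mathcal{V}_{ij}$.
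Encoder $i$ then transmits a codeword $f_i(m_i,v_i(m))\in\mathcal{X}_i^n$,
and the decoder outputs an estimate $g(Y^n)$. Let
\begin{equation*}
  \lambda(m)=\Pr\{g(Y^n)\neq m\mid m\text{ is sent}\}.
\end{equation*}
The \emph{average error} of the code is the mean of $\lambda$ over all
$M_1M_2$ pairs, and its \emph{maximal error} is the maximum of $\lambda$.

Under either criterion, $(R_1,R_2)\in\mathbb{R}^2_{\geq0}$ is
\emph{achievable with $J$ rounds} if there are $(n,M_1,M_2,J)$-codes, one for
each large $n$, whose errors tend to zero and for which
$\liminf_n\frac1n\log M_i\geq R_i$ for both $i$. The closures of the sets of
such pairs are $\mathscr{C}^J_\mathrm{avg}(\Cin,\Cout)$ and
$\mathscr{C}^J_\mathrm{max}(\Cin,\Cout)$. Taking the closure of the union
over $J$ gives the capacity regions $\mathscr{C}_\mathrm{avg}(\Cin,\Cout)$
and $\mathscr{C}_\mathrm{max}(\Cin,\Cout)$.

Let $I^*=\sup_{p(x_1,x_2)}I(X_1,X_2;Y)$. Every code with average error
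$\epsilon$ satisfies
\begin{equation} \label{eq:Fano}
  (1-\epsilon)\log(M_1M_2)\leq 1+I(X_1^n,X_2^n;Y^n)\leq 1+nI^*,
\end{equation}
where the mutual information is computed for a uniform message pair. This is
the usual weak converse \cite[Section~7.9]{CoverThomas}. The first step is
Fano's inequality together with data processing, and the second holds because
the channel is memoryless and has no feedback.

\section{Results} \label{sec:results}

Subsection \ref{subsec:equality} states the main theorem and the construction
behind it. Subsection \ref{subsec:extensions} gives two further uses of the
construction.

\subsection{Equality of the Two Capacity Regions} \label{subsec:equality}

\begin{thm}[Noorzad, Effros, and Langberg] \label{thm:main}
For any MAC, if $\min\{\ci^1,\ci^2\}>I^*$ and $\Cout\in\mathbb{R}^2_{>0}$,
then
\begin{equation*}
  \mathscr{C}^1_\mathrm{max}(\Cin,\Cout)
  =\mathscr{C}_\mathrm{max}(\Cin,\Cout)
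  =\mathscr{C}_\mathrm{avg}(\Cin,\Cout).
\end{equation*}
\end{thm}

The next lemma makes (\ref{eq:idea}) precise. To leave room on the output
links for the shift, we append $q$ idle blocks, where $q$ does not depend on
$t$. The new code therefore runs on the same network as the old one, which is
why no continuity argument is needed.

\begin{lem}[Common shift] \label{lem:shift}
Let $q$ be a positive integer with $q\co^i\geq\ci^i$ for $i\in\{1,2\}$.
Suppose an $(n,M_1,M_2,J)$-code has average error $\epsilon$ and satisfies
$\log M_i\leq n\ci^i$ for $i\in\{1,2\}$. Then for all integers $t\geq1$ and
$N\geq(t+1+q)n$, the same network has an $(N,M_1^t,M_2^t,1)$-code with
maximal error at most $(t+1)\epsilon$.
\end{lem}

Theorem \ref{thm:main} follows by letting first $n$ and then $t$ tend to
infinity. We note that the construction in \cite{NEL} is more economical at
a given blocklength, as it adds only $O(\log n)$ bits to each reply. The
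capacity regions do not register this difference.

\subsection{Extensions} \label{subsec:extensions}

It suffices to shift the messages of one encoder, so the theorem extends to
the boundary of $\mathbb{R}^2_{>0}$.

\begin{prop}[One output link] \label{prop:one}
Theorem \ref{thm:main} holds for every
$\Cout\in\mathbb{R}^2_{\geq0}\setminus\{\mathbf{0}\}$.
\end{prop}

The origin must be excluded, since there the network is an ordinary MAC and
Dueck's example \cite{Dueck} applies.

Shifting only a part of each message recovers \cite[Theorem~1]{NEL}, which
concerns criteria between average and maximal error. Given $r_1,r_2\geq0$ and
an $(n,M_1,M_2,J)$-code, put
\begin{equation} \label{eq:KL}
  K_i=\min\{\lfloor2^{nr_i}\rfloor,M_i\},\qquad L_i=\lfloor M_i/K_i\rfloor .
\end{equation}
Select $K_i$ disjoint sets of $L_i$ messages for encoder $i$, and take the
largest of the means of $\lambda$ over the $K_1K_2$ product sets. The
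\emph{$(r_1,r_2)$-error} is the minimum of this quantity over all selections.
Let $\mathscr{C}^J_{(r_1,r_2)}$ be the corresponding $J$-round region. (In
\cite{NEL}, rates are measured by $K_iL_i$ rather than $M_i$. This gives the
same region, as $M_i/2\leq K_iL_i\leq M_i$.)

\begin{thm}[Noorzad, Effros, and Langberg] \label{thm:partial}
Let $(\Cin,\Cout)\in\mathbb{R}^4_{\geq0}$. Suppose
$\mathscr{C}^J_\mathrm{avg}(\Cin,\Cout)$ is bounded, and let $R_i^*$ be the
largest value of $R_i$ in it. If
\begin{equation*}
  \tci^i>\min\{\ci^i+r_i,R_i^*\}\quad\text{and}\quad\tco^i>\co^i
\end{equation*}
for $i\in\{1,2\}$, then for every $\tilde J\geq J+1$,
\begin{equation*}
  \mathscr{C}^J_\mathrm{avg}(\Cin,\Cout)\subseteq
  \mathscr{C}^{\tilde J}_{(r_1,r_2)}
  (\tilde{\mathbf{C}}_\mathrm{in},\tilde{\mathbf{C}}_\mathrm{out}).
\end{equation*}
One may take $\tilde J=1$ if $\tci^i>R_i^*$ for both $i$, or if
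$\Cin=\mathbf{0}$.
\end{thm}

\section{Proofs}

\subsection{Lemma \ref{lem:shift} (Common shift)} \label{subsec:shift}

Let $G=\mathbb{Z}_{M_1}\times\mathbb{Z}_{M_2}$. The new message of encoder
$i$ is a tuple $(w_i^{(1)},\dots,w_i^{(t)})\in\mathbb{Z}_{M_i}^t$. Write
$w^{(\ell)}=(w_1^{(\ell)},w_2^{(\ell)})\in G$, and set $w^{(0)}=(0,0)$.

\emph{Cooperation.} Encoder $i$ sends its whole message to the CF, which
takes $t\log M_i\leq N\ci^i$ bits. Translation by $w^{(\ell)}$ permutes $G$,
so
\begin{equation} \label{eq:average}
  \frac1{|G|}\sum_{s\in G}\;\sum_{\ell=0}^t\lambda\big(w^{(\ell)}+s\big)
  =(t+1)\epsilon .
\end{equation}
The CF can therefore take $s=(s_1,s_2)$ to be the first element of $G$, in a
fixed order, for which
\begin{equation} \label{eq:good}
  \sum_{\ell=0}^t\lambda\big(w^{(\ell)}+s\big)\leq(t+1)\epsilon .
\end{equation}
It sends encoder $i$ the component $s_i$, along with the replies
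$v_i(w^{(\ell)}+s)$, $0\leq\ell\leq t$, that the original code would produce.
Since $\log M_i\leq n\ci^i\leq qn\co^i$, this fits on the output link:
\begin{equation*}
  \log\big|\mathbb{Z}_{M_i}\times\mathcal{V}_i^{t+1}\big|
  \leq qn\co^i+(t+1)n\co^i\leq N\co^i .
\end{equation*}

\emph{Transmission.} For $\ell=0,\dots,t$, encoder $i$ transmits in block
$\ell$ the length-$n$ codeword
\begin{equation*}
  f_i\big(w_i^{(\ell)}+s_i,\;v_i(w^{(\ell)}+s)\big).
\end{equation*}
It fills the remaining $N-(t+1)n$ channel uses with any
letter.\footnote{As in \cite{NEL}, individual cost constraints may be
imposed. If each codeword of encoder $i$ must have mean cost at most $P_i$
per letter, fill with the cheapest letter of block $0$; the new codewords
then meet the constraint. By concavity of mutual information in the input
distribution, (\ref{eq:Fano}) holds with $I^*$ taken over distributions that
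meet the constraints in expectation.}

\emph{Decoding.} The decoder applies $g$ to block $\ell$ to obtain
$\hat m^{(\ell)}\in G$, and outputs $\hat m^{(\ell)}-\hat m^{(0)}$ as its
estimate of $w^{(\ell)}$ for $1\leq\ell\leq t$.

The channel inputs in block $\ell$ are exactly those of the original code for
the pair $w^{(\ell)}+s$. Hence $\hat m^{(\ell)}\neq w^{(\ell)}+s$ with
probability $\lambda(w^{(\ell)}+s)$. If none of these $t+1$ events occurs,
the output is correct. By the union bound and (\ref{eq:good}), the error
probability is at most $(t+1)\epsilon$ for every pair of new messages. \qed

\subsection{Theorem \ref{thm:main} (Equality of the two capacity regions)}
\label{subsec:main}

By definition,
$\mathscr{C}^1_\mathrm{max}\subseteq\mathscr{C}_\mathrm{max}
\subseteq\mathscr{C}_\mathrm{avg}$, and $\mathscr{C}^1_\mathrm{max}$ is
closed. So it suffices to show that $\mathscr{C}^1_\mathrm{max}$ contains
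every pair $(R_1,R_2)$ that is achievable under average error with some
number of rounds.

Take codes that achieve this pair, with average errors $\epsilon_n\to0$.
Since $\ci^i>I^*$, (\ref{eq:Fano}) gives $\log M_i\leq n\ci^i$ for all large
$n$. Since $\co^i>0$, there is an integer $q$ as in Lemma \ref{lem:shift}.
Fix $t$. For each large $N$, apply the lemma to the code of blocklength
$n=\lfloor N/(t+1+q)\rfloor$. The resulting one-round codes have maximal
error at most $(t+1)\epsilon_n$, which tends to zero, and rates
$\frac tN\log M_i$. Therefore
\begin{equation*}
  \frac{t}{t+1+q}\,(R_1,R_2)\in\mathscr{C}^1_\mathrm{max}(\Cin,\Cout).
\end{equation*}
Letting $t\to\infty$ gives
$(R_1,R_2)\in\mathscr{C}^1_\mathrm{max}(\Cin,\Cout)$. \qed

\subsection{Proposition \ref{prop:one} (One output link)}

By symmetry, assume $\co^1>0$, and choose $q$ with $q\co^1\geq\ci^1$. Given a
code as in Lemma \ref{lem:shift}, let
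\begin{equation*}
  A=\Big\{m_2:\frac1{M_1}\sum_{m_1}\lambda(m_1,m_2)\leq2\epsilon\Big\}.
\end{equation*}
Markov's inequality gives $|A|\geq M_2/2$, and we may label the messages so
that $0\in A$. Repeat the construction of the lemma with all
$w_2^{(\ell)}\in A$ and with shifts of the form $s=(s_1,0)$. Each term
$\lambda(w^{(\ell)}+s)$ has mean at most $2\epsilon$ over $s_1$, so some such
shift has total error at most $2(t+1)\epsilon$. As $s_2$ need not be sent,
encoder 2 receives at most $(t+1)n\co^2\leq N\co^2$ bits. We obtain an
$(N,M_1^t,|A|^t,1)$-code with maximal error at most $2(t+1)\epsilon$. The
restriction to $A$ lowers the rate by at most $t/N$, so the argument of
Subsection \ref{subsec:main} goes through. \qed

\subsection{Theorem \ref{thm:partial} (Intermediate error criteria)}

Rounds may be left empty, so for the first claim we can take $\tilde J=J+1$.
Consider $J$-round codes for the $(\Cin,\Cout)$-network that achieve
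$(R_1,R_2)$ with average errors $\epsilon_n\to0$. Deleting an encoder's worst
message does not raise the average error. We may thus assume $M_i=2^{b_i}$,
for integers $b_i\leq nR_i$ with $b_i/n\to R_i$.

Call encoder $i$ \emph{visible} if $\tci^i>R_i^*$. Choose $\eta>0$ such that
$\tci^i\geq\ci^i+r_i+\eta$ for each encoder that is not visible. Fix any $t$
large enough that $t\eta>r_i$ and $(t+1)(\tco^i-\co^i)\geq R_i$ for both $i$.
For a large blocklength $N$, let $n=\lfloor N/(t+1)\rfloor$ and
\begin{equation*}
  a_i=\begin{cases}
    b_i&\text{if encoder $i$ is visible,}\\
    \min\{b_i,\lfloor n(r_i+\eta)\rfloor\}&\text{otherwise.}
  \end{cases}
\end{equation*}
Split each original message into a \emph{head} in $\mathbb{Z}_{2^{a_i}}$ and
a \emph{tail} of $b_i-a_i$ bits. For a pair of heads $h$, let
$\bar\lambda(h)$ be the mean of $\lambda$ over both tails.

A new message of encoder $i$ consists of $t$ heads
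$w_i^{(1)},\dots,w_i^{(t)}$ and $t+1$ tails, one per block. Again set
$w^{(0)}=(0,0)$. In the first round, the encoders send their heads to the CF.
By (\ref{eq:average}) applied to $\bar\lambda$, the CF can choose $s$ with
$\sum_{\ell=0}^t\bar\lambda(w^{(\ell)}+s)\leq(t+1)\epsilon_n$. It returns
$s_i$ to encoder $i$. The next $J$ rounds run $t+1$ copies of the original
exchange in parallel, where copy $\ell$ uses the heads $w^{(\ell)}+s$ and the
tails of block $\ell$. A visible encoder sends nothing in these rounds: it
has no tails, so the CF can compute its symbols. The $t+1$ codewords are
transmitted and padded as before. The decoder reads off the tails and
recovers the heads by subtraction.

Input link $i$ carries $tb_i\leq NR_i^*$ bits if encoder $i$ is visible, and
at most $ta_i+(t+1)n\ci^i\leq N(r_i+\eta+\ci^i)$ bits otherwise. In each case
this is at most $N\tci^i$. Output link $i$ carries at most
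$nR_i+(t+1)n\co^i\leq N\tco^i$ bits.

To bound the error, group the new messages of encoder $i$ by their heads into
$2^{ta_i}$ classes of a common size $T_i$. Since $s$ does not depend on the
tails, the union bound shows that the mean error over any product of two
classes is at most $(t+1)\epsilon_n$. Let $K_i$ and $L_i$ be given by
(\ref{eq:KL}) for the new code. For large $N$ we have $K_i\leq2^{ta_i}$.
Indeed, if $a_i=b_i$ then $2^{ta_i}$ is the number of new messages, and
otherwise $ta_i=t\lfloor n(r_i+\eta)\rfloor\geq Nr_i$ because $t\eta>r_i$.
Hence $L_i\geq T_i$. List the messages class by class, and select $K_i$
disjoint intervals of length $L_i$. The classes that meet one interval
contain at most $L_i+2T_i\leq3L_i$ messages in total. The $(r_1,r_2)$-error
is therefore at most $9(t+1)\epsilon_n$, which tends to zero. The rates are
at least $tb_i/N\to tR_i/(t+1)$. Letting $t\to\infty$ and taking closures
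proves the inclusion.

If both encoders are visible, the CF can compute all of its replies in the
first round. If $\Cin=\mathbf{0}$, the replies of the original code are
constants. In either case the last $J$ rounds are unnecessary. \qed

\section{Conclusion}

A CF that sees the messages can select a shift that is at least as good for
them as a uniformly random one, and a uniformly random shift turns any fixed
message pair into a uniform pair. Sharing one shift among many blocks makes
its cost vanish. These observations give the equality of the maximal- and
average-error capacity regions in the full generality of \cite{NEL}, and they
continue to apply when only one output link of the CF has positive capacity.

\end{document}
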